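\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{times}
\usepackage{tikz}
\usepackage{cite}

\let\oldendproof\endproof
\def\endproof{\qed\oldendproof}
\newcommand{\R}{\mathbb{R}}

\title{The Complexity of Recognizing Self-overlapping Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}\noindent
A closed curve in the plane is \emph{self-overlapping} if it bounds an immersed disk. How quickly can this be tested? The algorithm of Shor and Van Wyk takes cubic time, in terms of either the number $n$ of crossings of a curve or the number $N$ of vertices of a polygon, and it has been open whether this is optimal. We give a deterministic combinatorial algorithm that takes $O(n^{3/2})$ time. We also recognize self-overlapping polygons, with any number of crossings, in time $N^{\omega+o(1)}$, where $\omega$ is the exponent of matrix multiplication. We then prove matching lower bounds by a reduction from clique detection. Under the standard $k$-clique hypotheses, the exponent $3/2$ for curves is optimal among combinatorial algorithms, the exponent $\omega$ for polygons is optimal among all algorithms, and Shor and Van Wyk's exponent $3$ for polygons is optimal among combinatorial algorithms.
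\end{abstract}

\section{Introduction}

This paper concerns the time needed to decide whether a closed curve in the plane is the boundary of a disk, when the disk may overlap itself but may not fold or branch.

An \emph{immersed disk} is a continuous, locally one-to-one, orientation-preserving map from a closed disk to $\R^2$. Its \emph{boundary} is the restriction of the map to the boundary circle, directed so that the disk lies on its left. A curve that arises in this way is \emph{self-overlapping}. We consider two kinds of input. A \emph{generic curve} is a smooth closed curve that meets itself only at $n$ transversal double points, its \emph{crossings}; it is given as a directed $4$-regular plane graph with a specified outer face. A \emph{polygon} is given by the coordinates of its $N$ vertices. We assume that no vertex lies on an edge other than its own two, and that no three edges share a point. A polygon may have $\Theta(N^2)$ crossings, while every generic curve can be redrawn as a polygon with $O(n)$ vertices.

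Whitney's rotation number~\cite{Whitney} gives a necessary condition for a curve to be self-overlapping. Titus~\cite{Titus} and Blank~\cite{Blank} found decision procedures, both based on cutting the curve into simpler ones, and Graver and Cargo~\cite{GraverCargo} later gave a graph-theoretic one. Shor and Van Wyk~\cite{SVW} solved the problem by dynamic programming in $O(N^3)$ time, and hence in $O(n^3)$ time. Eppstein and Mumford~\cite{EM} then showed how special the case of the disk is: it is NP-complete to decide whether a curve bounds an immersed surface of unrestricted topology, and also whether an immersed disk lifts to an embedding in space. The complexity of the original problem remained undetermined. Evans and Wenk~\cite{EvansWenk} record the cubic algorithm as the fastest known and ask whether it can be improved.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.2}
\setlength{\tabcolsep}{5pt}
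\begin{tabular}{lllll}
\hline
Input & Algorithms & From \cite{SVW} & This paper & Lower bound\\
\hline
curve & combinatorial & $O(n^3)$ & $O(n^{3/2})$ & $n^{3/2-o(1)}$\\
curve & all & $O(n^3)$ & $O(n^{3/2})$ & $n^{\omega/2-o(1)}$\\
polygon & combinatorial & $O(N^3)$ & $O(N\log N+n^{3/2})$ & $N^{3-o(1)}$\\
polygon & all & $O(N^3)$ & $N^{\omega+o(1)}$ & $N^{\omega-o(1)}$\\
\hline
\end{tabular}
\medskip
\caption{Worst-case time for recognition. The lower bounds assume the $k$-clique hypotheses stated in Section~\ref{sec:hard}.}
\label{tab:results}
\end{table}

Table~\ref{tab:results} summarizes our results. The main one lowers the time for generic curves from $O(n^3)$ to $O(n^{3/2})$. As $n=O(N^2)$, this is never worse than the cubic bound for polygons. For polygons with many crossings we give a second algorithm, with running time $N^{\omega+o(1)}$, where $\omega<2.38$ is the exponent of matrix multiplication. A single reduction from clique detection gives all four lower bounds, three of which match the upper bounds. As is customary, ``combinatorial'' is an informal term for algorithms that avoid fast matrix multiplication. The reduction itself is an unconditional theorem.

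The first algorithm uses planar separators. Eppstein and Mumford suggested these for their NP-complete embedding problem, with the goal of a subexponential time bound. The usual separator technique~\cite{DPBF} would give no more than that here, because a disk can connect the $\sqrt n$ points on a separator in exponentially many ways. We keep only one bit for each \emph{pair} of points on a separator, and we evaluate the bits of all separators together, in the order given by the curve. The main obstacle is that one connection may wind many times around a separator. The number of turns is forced by the rotation number, but we must still decide on which turns different connections share a sheet of the disk. We reduce this to finding a labeled noncrossing tree, and solve that problem in time cubic in the size of the separator.

Our interest in the problem comes first from its position as the basic tractable case among the questions studied in~\cite{SVW,EM}. Self-overlapping curves are also the building blocks of minimum-area homotopies~\cite{EvansWenk}, and they occur in geometric modeling~\cite{LiBarbic} and in models of random flat surfaces~\cite{Ferrari}.

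\section{Further definitions and an example}

The \emph{rotation number} of a piecewise smooth closed curve is the total angle through which its direction turns, including the turns at corners, divided by $2\pi$. We use the following standard facts about the boundary $\gamma$ of an immersed disk~\cite{Titus,SVW}. Its rotation number is one. Its winding number around a point off the curve is the number of preimages of that point, and so is nonnegative. Consequently, if $\gamma$ lies in a closed Jordan domain, then the interior of the disk maps to the interior of the domain. A counterclockwise simple closed curve is self-overlapping, and being self-overlapping is invariant under isotopies of the plane.

Cutting an immersed disk along an arc between two boundary points produces two immersed disks. Conversely, two immersed disks whose boundaries follow a common path in opposite directions can be glued along that path. The result is an immersed disk, provided that at each end of the path the two interior angles sum to less than $2\pi$.

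A useful example is a spiral ramp, the image of a tall rectangle $[0,1]\times[0,2\pi w]$ under the complex exponential map. After a small perturbation its boundary is a generic curve with $O(w)$ crossings. The circle of radius $2$ meets this curve in just two points, but the arc that joins these points in the disk goes about $w$ times around the circle. Thus a small separator may be covered by many sheets, and our algorithm cannot afford to treat the sheets one at a time.

\section{Filling a generic curve}
\label{sec:curve}

\begin{theorem}
\label{thm:curve}
Given a generic curve with $n$ crossings, we can determine whether it is self-overlapping in $O(n^{3/2})$ time.
\end{theorem}

The proof occupies this section. We may assume that $n\ge1$, and we reject the curve $\gamma$ unless its rotation number is one. We parameterize $\gamma$ by $\R$ with period one.

\subsection{Separating the crossings}

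A \emph{noose} is a smooth counterclockwise simple closed curve that avoids the crossings of $\gamma$ and meets $\gamma$ transversally. A family of disjoint nooses, one of which surrounds $\gamma$, divides the plane into regions; the bounded ones are its \emph{cells}. A \emph{port} is a parameter value at which $\gamma$ meets a noose. It is an \emph{exit} or an \emph{entry} according to whether $\gamma$ passes to the outside or to the inside of that noose. An \emph{arc} is the part of $\gamma$ between two consecutive ports. The \emph{size} of a cell is one plus the number of points at which $\gamma$ meets its boundary. We use three types of cell.
\begin{itemize}
\item A \emph{crossing cell} is a small disk around a crossing.
\item An \emph{annulus} has one hole and contains no crossing, so that its arcs are simple and disjoint.
\item A \emph{junction} has two holes and is isotopic to the model in Figure~\ref{fig:junction}. In the model, $C_1$ lies below $C_2$, both lie inside $C_0$, and every arc is a horizontal segment between the right side of $C_1$ or $C_2$ and the right side of $C_0$.
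\end{itemize}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.8]
\draw[rounded corners] (0,-2.1) rectangle (6,2.1);
\draw[rounded corners] (1,-1.7) rectangle (4,-0.5);
\draw[rounded corners] (1,0.5) rectangle (4,1.7);
\draw[dashed] (0,0)--(6,0);
\draw[thick,->] (4,-1.35)--(6,-1.35);
\draw[thick,<-] (4,-0.85)--(6,-0.85);
\draw[thick,<-] (4,0.85)--(6,0.85);
\draw[thick,->] (4,1.35)--(6,1.35);
\fill (0,0) circle (2.5pt);
\fill (2.5,-0.5) circle (2.5pt);
\fill (2.5,0.5) circle (2.5pt);
\node at (1.45,-1.1) {$C_1$};
\node at (1.45,1.1) {$C_2$};
\node at (-0.45,1.6) {$C_0$};
\node at (5,0.25) {$\alpha$};
\end{tikzpicture}
\caption{A junction. The numbers and directions of the arcs are arbitrary. The segment $\alpha$ and the three marks are used in Section~\ref{sec:junction}.}
\label{fig:junction}
\end{figure}

We need Miller's separator theorem~\cite{Miller}: in a plane triangulation with $v$ vertices and nonnegative vertex weights, one can find in linear time a simple cycle of length $O(\sqrt v)$ with at most two thirds of the weight strictly on either side. Applying it with three weight functions in rotation is a known device; see Klein, Mozes and Sommer~\cite{KMS}.

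\begin{lemma}
\label{lem:cells}
In $O(n^{3/2})$ time we can find a family of nooses whose cells are all of these three types, such that the cubes of the sizes of the cells sum to $O(n^{3/2})$.
\end{lemma}

\begin{proof}
We split regions recursively, starting from a disk that contains $\gamma$. Consider a connected region bounded by $g$ nooses, with $r$ crossings inside it and $b$ points of $\gamma$ on its boundary, and let $m=r+b$. On the sphere, its complement consists of $g$ disks. Form a simple plane graph by subdividing the boundary of the region and the part of $\gamma$ within it. In each complementary disk add a \emph{hub} adjacent to all vertices on the boundary of that disk, and then add edges to obtain a triangulation with $O(m+g)$ vertices.

Perturb a separating cycle of this triangulation so that it leaves the region only to pass through hubs, and so that within the region it crosses $\gamma$ only $O(1)$ times near each of its vertices. It then meets each complementary disk in at most one path, so it divides the region into two connected regions. Shrink these slightly, making their boundaries into new, disjoint nooses. Each of the two has one boundary noose for each hub strictly on its side of the cycle, and one more.

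A \emph{round} consists of three levels of splitting, with unit weights first on the hubs, then on the crossings, and then on the points of $\gamma$ on the boundary. (We skip a split if its total weight is zero.) The first level leaves at most $2g/3+1$ boundary nooses in each region, and each of the others adds at most one, so $g\le9$ throughout. A round produces at most eight regions, whose parameters satisfy
\begin{align*}
m_i&\le \tfrac23m+O(\sqrt m), & \textstyle\sum m_i&\le m+O(\sqrt m),\\
b_i&\le \tfrac23b+O(\sqrt m), & \textstyle\sum b_i&\le b+O(\sqrt m).
\end{align*}
Hence there are constants $m_0$ and $K\ge1$ such that, for $m>m_0$, we have $\sum m_i^{3/2}\le0.9\,m^{3/2}$ and $\sum b_i^3\le b^3/2+Km^{3/2}$. The potential $\Phi=b^3+20Km^{3/2}$ therefore satisfies $\sum\Phi_i\le0.95\,\Phi$. Its sum over all rounds is at most twenty times its initial value, which is $O(n^{3/2})$.

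A round takes $O(m)$ time. Between the old and new nooses it leaves $O(1)$ crossing-free cells, each with $O(1)$ holes and size $O(b+\sqrt m)$. When $m\le m_0$ we stop, and surround each remaining crossing by a small noose. So far, both the time and the sum of the cubed sizes are $O(n^{3/2})$.

Delete every noose that surrounds no crossing. Each crossing-free cell now has at least one hole. If such a cell has size $b$ and two or more holes, join two holes by a path in the cell that crosses at most $b$ arcs, using a shortest path in the dual graph. Draw a noose $C_1$ closely around the first hole and the path, stopping just short of the boundary $C_2$ of the second hole. Then draw a noose $C_0$ closely around $C_1$, $C_2$, and the remaining bit of the path. This replaces the cell by an annulus, a junction, and a cell with one hole fewer, all of size $O(b)$. Each cell needs only $O(1)$ such steps.
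\end{proof}

\subsection{Chords and frames}

Fix the nooses of Lemma~\ref{lem:cells}. Those that meet $\gamma$ form, together with $\gamma$, a connected $4$-regular plane graph. In time linear in its size we can redraw this graph with horizontal and vertical segments and $O(1)$ bends per edge~\cite{TT}. We round off the bends. Then $\gamma$ meets the nooses at right angles, and all the angles below can be computed by counting bends.

Choose on each noose a \emph{mark}, a point not on $\gamma$. Let $\tau(t)\in\R$ be a continuous choice of the tangent angle of $\gamma$. For a port $t$, let $\theta(t)$ be the tangent angle of its noose at $\gamma(t)$, measured continuously along the noose starting from the mark. The \emph{level} of $t$ is the integer $h(t)$ defined by
\[
\tau(t)-\theta(t)=
\begin{cases}
2\pi h(t)-\pi/2&\text{if $t$ is an exit,}\\
2\pi h(t)+\pi/2&\text{if $t$ is an entry.}
\end{cases}
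\]
We have $h(t+1)=h(t)+1$. Only differences of levels on the same noose will matter, and these are invariant under isotopy. (Levels play a role much like that of the Maslov potential of a Legendrian front~\cite{ChekanovPushkar}.)

A \emph{pair} $(s,t)$ consists of two ports on the same noose, one exit and one entry in either order, with $s<t<s+1$. Take a path that runs counterclockwise along the noose from the exit to the entry, passing the mark $w$ times. Followed forwards or backwards as needed, it closes $\gamma[s,t]$ into a loop that turns left at both corners. If $s$ is the exit, the total turning of this loop is
\[
\tau(t)-\tau(s)+\pi-\bigl(\theta(t)-\theta(s)+2\pi w\bigr)=2\pi\bigl(1+h(t)-h(s)-w\bigr).
\]
If $s$ is the entry, the same calculation gives $2\pi(h(t)-h(s)+w)$. So the rotation number of the loop is one exactly when
\begin{equation}
\label{eq:w}
w=\begin{cases}
h(t)-h(s)&\text{if $s$ is the exit,}\\
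h(s)-h(t)+1&\text{if $s$ is the entry.}
\end{cases}
\end{equation}
Such a path exists precisely when $w>0$, or when $w=0$ and the exit precedes the entry counterclockwise from the mark. In that case we call the pair \emph{admissible}, and the path its \emph{chord}. By~\eqref{eq:w}, the pairs $(s,t)$ and $(t,s+1)$ have the same chord, if either has one. An admissible pair is \emph{valid} if its loop bounds an immersed disk.

For arcs $x<y$ of the same cell, ordered by their parameters, write $x\to y$ if the end of $x$ and the start of $y$ form a valid pair. A \emph{chain} is a sequence $x_0\to x_1\to\dots\to x_l$ with $l\ge0$. The first and last arcs of an admissible pair $(s,t)$ lie in the same cell. Given a chain from the first arc to the last, join its consecutive arcs by the chords of the corresponding valid pairs, and close the result by the chord of $(s,t)$. We call this closed curve a \emph{frame} for $(s,t)$. It stays within one closed cell and turns left at every corner. Its rotation number is one: splitting a loop along a chord introduces four right-angle turns, and so splitting off a loop of rotation number one does not change the rotation number.

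\begin{lemma}
\label{lem:frames}
An admissible pair is valid if and only if one of its frames bounds an immersed disk. The curve $\gamma$ is self-overlapping if and only if there is a pair $(s,t)$ with $0\le s<1$ such that both $(s,t)$ and $(t,s+1)$ are valid.
\end{lemma}

\begin{proof}
In both statements, sufficiency follows by gluing along the chords. For necessity, consider an immersed disk bounded by $\gamma$ or by the loop of $(s,t)$. The nooses are disjoint and simple, so their preimage consists of disjoint circles and paths, with one path ending at each port. Each path maps to a counterclockwise path along a noose from an exit to an entry. It cuts off an immersed disk, whose boundary has rotation number one; thus its ends form a valid pair and its image is their chord.

For the second statement, take any one of the paths. For the first, the chord of $(s,t)$ is itself one of the paths. Cut along all the others. The piece containing that chord is an immersed disk bounded by a frame.
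\end{proof}

It remains to determine which frames bound immersed disks, in each type of cell.

\subsection{Crossing cells and annuli}

We may view a crossing cell as a round disk whose arcs are two perpendicular diameters. A frame in this cell never turns right and has rotation number one, so it is a convex curve. It cannot contain both diameters. Hence a pair whose first and last arcs lie in a crossing cell is valid exactly when it consists of the two ends of one arc, in which case its loop bounds a half-disk.

In an annulus, give \emph{weight} $1$ to each arc that joins the two boundary circles. Any other arc cuts a disk off the annulus. Give it weight $2$ if that disk is on its left, and weight $0$ if it is on its right.

\begin{lemma}
\label{lem:annulus}
Let $P$ be a closed curve that alternates between disjoint simple arcs of an annulus, of total weight $W$, and paths along the boundary of the annulus, turning left at every corner. Then the rotation number of $P$ is $W/2$ plus its winding number around the hole. If the rotation number is one, then $P$ bounds an immersed disk if and only if $W\le2$.
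\end{lemma}

\begin{proof}
Make the annulus round, keeping the corners right-angled, and lift $P$ to a strip by the complex logarithm. This decreases the total turning by $2\pi$ times the winding number. In the strip the boundary paths are straight, and an arc of weight $0$, $1$ or $2$ turns through $-\pi$, $0$ or $\pi$ respectively. Each arc has two corners, which add another $\pi$. The lift therefore turns through $\pi W$ in total, proving the formula. If $P$ bounds an immersed disk, its winding number is nonnegative, and so $W\le2$.

For the converse, $W$ is even by the formula. Every boundary path has the annulus on its left, so all paths along the same boundary circle move in the same direction. An arc of weight $0$ also advances in this direction. If $W=2$, the winding number is zero and the lift is closed. Removing the one or two arcs of positive weight leaves at most one monotone run of paths and weight-zero arcs along each side of the strip. Thus the lifted boundary paths are disjoint from each other. So are the lifted arcs, which meet the sides of the strip only at their ends. The lift is therefore a counterclockwise simple closed curve, and the disk inside it projects to an immersed disk bounded by $P$. If $W=0$, then $P$ is a single monotone run that goes once around the annulus, and for the same reason $P$ itself is simple.
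\end{proof}

\subsection{Junctions}
\label{sec:junction}

Place the marks as in Figure~\ref{fig:junction}. In the model we may take $\theta=\pi/2$ at every port of the three nooses, so that both ends of an arc $x$ have the same level $h(x)$. The algorithm can read this level from $C_0$. Let $i(x)\in\{1,2\}$ be the index of the inner noose that $x$ meets, and put
\[
\lambda(x)=2h(x)+i(x).
\]
An arc is \emph{inward} if it starts on $C_0$ and \emph{outward} otherwise; we use the letter $q$ for inward arcs and $p$ for outward arcs. The two kinds alternate along a frame. If the last arc of a frame is inward, we shift it back by one period and list it first. Then every frame has the form
\[
q_1<p_1<q_2<p_2<\dots<q_m<p_m<q_{m+1}=q_1+1,
\]
with an \emph{inner chord} on $C_1$ or $C_2$ between $q_j$ and $p_j$, and an \emph{outer chord} on $C_0$ between $p_j$ and $q_{j+1}$.

We refer to $j=1,\dots,m$ as the \emph{nodes} of the frame. The \emph{slots} of node $j$ are the integers
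\[
\lambda(p_j)+2,\quad\lambda(p_j)+4,\quad\dots,\quad\lambda(q_j)+2.
\]
By~\eqref{eq:w}, there is one slot for each time that its inner chord passes the mark; there may be none. A \emph{slot tree} is a spanning tree on the nodes in which each edge uses one slot at each of its ends, subject to three conditions.
\begin{enumerate}
\item The tree is noncrossing when the nodes are placed in order around a circle.
\item At node $j$, the slots used are strictly increasing when the neighbors are listed in the order $j+1,\dots,m,1,\dots,j-1$.
\item If an edge joins nodes $j<j'$ and uses slot $k$ at $j$, then it uses slot $k+1$ at $j'$.
\end{enumerate}

\begin{lemma}
\label{lem:junction}
A frame in a junction bounds an immersed disk if and only if it has a slot tree.
\end{lemma}

\begin{proof}
The segment $\alpha$ divides the disk inside $C_0$ into halves $H_1\supset C_1$ and $H_2\supset C_2$. Suppose that the inner chord of node $j$ lies on $C_i$. Follow $q_j$, this chord, and $p_j$, and return counterclockwise along $\partial H_i$, parallel to the chord, so that the winding number around $C_i$ is zero. By Lemma~\ref{lem:annulus}, applied between $C_i$ and $\partial H_i$, this curve bounds an immersed disk. Call any such disk a \emph{ramp} for $j$. The return path traverses $\alpha$ once for each time that the chord passes the mark. We identify these copies of $\alpha$, in order, with the slots of $j$. A \emph{lid} is a copy of $H_1$ or $H_2$.

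An \emph{assembly} is obtained by taking one ramp for each node, gluing pairs of slots from opposite halves in the pattern of a tree, and gluing a lid from the opposite half to each remaining slot. Every assembly is an immersed disk.

Conversely, an immersed disk bounded by the frame is an assembly. Indeed, its interior maps to the inside of $C_0$, and the frame avoids the interior of $\alpha$. The preimage of $\alpha$ therefore consists of disjoint copies of $\alpha$ with their ends on outer chords. Cut along all of them. Each piece is an immersed disk lying over one half, and each inner chord on its boundary accounts for two arcs of weight one. By Lemma~\ref{lem:annulus}, a piece has at most one inner chord, and is a ramp if it has one. If it has none, its boundary goes once around the half, and it is a lid. The pieces form a tree in which the lids are leaves, as required.

We must decide when the boundary of an assembly is the given frame. That boundary walks around the tree, visiting the inner chord of each node between its last slot and its first. It visits the inner chords in the cyclic order $1,\dots,m$ exactly when conditions 1 and 2 hold. Assume that they do. Then the boundary follows a counterclockwise path along $C_0$ from $p_j$ to the next inward arc. This path is determined by the number $\ell_j$ of times that it passes an endpoint of $\alpha$. It passes the two endpoints alternately, the right one from $H_1$ to $H_2$ and the left one, which is the mark, from $H_2$ to $H_1$. So by~\eqref{eq:w} it is the outer chord of the frame if and only if
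\begin{equation}
\label{eq:need}
\ell_j=\lambda(q_{j+1})-\lambda(p_j).
\end{equation}

To compute $\ell_j$, follow the path with a counter that has value $k-2$ just before slot $k$ of a ramp and value $k$ just after it. On the ramp of any node $a$, the counter thus runs from $\lambda(p_a)$ to $\lambda(q_a)+2$; if there are no slots, we give it this common value. Going around a lid raises the counter by two and passes two endpoints of $\alpha$. Crossing a tree edge, from slot $k$ of one ramp to slot $k'$ of another, raises the counter by $k'-k+2$ and passes one endpoint. For $j<m$ we conclude that
\[
\ell_j=\lambda(q_{j+1})+2-\lambda(p_j)-\sum(k'-k+1),
\]
where the sum is over the tree path from $j$ to $j+1$. For $j=m$ the path leads to node $1$, and the term $\lambda(q_{j+1})+2$ is replaced by $\lambda(q_1)+2=\lambda(q_{m+1})$.

Define the \emph{defect} $\delta$ of an edge to be its slot at the later node, minus its slot at the earlier node, minus one. An edge contributes $2+\delta$ to the sum when traversed towards the later node, and $-\delta$ otherwise. In a noncrossing tree, the path from a node to its cyclic successor visits nodes in reverse cyclic order. It therefore takes exactly one step towards a later node if $j<m$, and none if $j=m$. So \eqref{eq:need} says that the defects along this path, signed according to direction, sum to zero. This holds for all $j$ exactly when the signed sum along the tree path from node $1$ to every other node is zero; that is, exactly when every defect is zero. This is condition~3.

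Finally, the slots of a node have the parity of its half. Condition 3 thus ensures that each edge of a slot tree joins opposite halves, so every slot tree does define an assembly.
\end{proof}

\subsection{The dynamic program}

We must search over all chains and all slot trees at once. We do this by separating the edges that lead forwards from a node from those that lead backwards, as in Eisner's parsing algorithm~\cite{Eisner}. Each of the two parts then has a single number to optimize.

For an arbitrary chain in a junction, define its nodes to be its steps $q\to p$, with slots as before, together with its first arc if that is outward and its last arc if that is inward. A node consisting of a single outward arc $p$ has slots $\lambda(p)+2,\lambda(p)+4,\dots$, unbounded above. One consisting of a single inward arc $q$ has slots $\lambda(q)+2,\lambda(q),\dots$, unbounded below. Slot trees are defined as before.

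For outward arcs $p\le p'$, let $F(p,p')$ be the minimum, over chains from $p$ to $p'$ and slot trees on their nodes, of the lowest slot of $p$ that lies above all its used slots. For inward arcs $q\le q'$, let $G(q,q')$ be the maximum, over chains from $q$ to $q'$ and slot trees on their nodes, of the highest slot of $q'$ that lies below all its used slots. Empty minima are $+\infty$ and empty maxima are $-\infty$. In particular $F(p,p)=\lambda(p)+2$ and $G(q,q)=\lambda(q)+2$. We extend both tables to arcs of opposite kinds by adding one step to the chain:
\begin{align*}
F(p,q)&=\min_{p'\to q}F(p,p'), & F(q,p)&=\min_{q\to p'}F(p',p),\\
G(q,p)&=\max_{q'\to p}G(q,q'), & G(p,q)&=\max_{p\to q'}G(q',q).
\end{align*}
In each case the primed arc ranges between the two given ones, inclusive.

\begin{lemma}
\label{lem:recurrence}
An admissible pair with first arc $q$ and last arc $p$ is valid if and only if $F(q,p)\le\lambda(q)+4$. One with first arc $p$ and last arc $q$ is valid if and only if $F(p,q)\le\lambda(q)+2$. Moreover:
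\begin{enumerate}
\item[(a)] For $p<p'$, the value $F(p,p')-2$ is the least $k\equiv\lambda(p)\pmod 2$ for which there are inward arcs $x,y$ with $p<x\le y<p'$, $i(y)\ne i(p)$, and
\[
F(p,x)\le k,\qquad F(y,p')\le k+1\le G(x,y).
\]
\item[(b)] For $q<q'$, the value $G(q,q')+2$ is the greatest $k\equiv\lambda(q')\pmod 2$ for which there are outward arcs $x,y$ with $q<x\le y<q'$, $i(x)\ne i(q')$, and
\[
k\le G(y,q'),\qquad F(x,y)\le k-1\le G(q,x).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The definition of $F$ imposes every requirement of Lemma~\ref{lem:junction} except the upper bound $\lambda(q_1)+2$ on the slots of the first node. For the first kind of pair $q_1=q$. For the second, $q_1$ is $q$ shifted back by one period, so $\lambda(q_1)=\lambda(q)-2$. This gives the two tests for validity.

For (a), consider a slot tree on a chain from $p$ to $p'$. Let $j$ be the last neighbor of the first node, and let $y$ be the inward arc of $j$. The edge between them uses the highest used slot $k$ of $p$, and slot $k+1$ of $j$. As the tree is noncrossing, deleting this edge separates an initial interval of the nodes from the rest. Let $x$ be the inward arc of the first node of the rest. No remaining edge passes over $j$, so the rest consists of two slot trees, one ending at $j$ and one starting at $j$. By condition 2, slot $k+1$ of $j$ lies below the slots used by the former and above those used by the latter. The three trees give the three inequalities.

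Conversely, suppose that the inequalities hold, and choose chains and trees attaining $F(p,x)$, $G(x,y)$ and $F(y,p')$. The chains concatenate. The last node of the second tree and the first node of the third merge into a single node $j$. The inequalities show that $k+1$ and all slots used by these two trees at $j$ are slots of $j$, and that they are in the required order. Adding the edge from slot $k$ of $p$ to slot $k+1$ of $j$ completes a slot tree. Part (b) is symmetric, using the first neighbor of the last node.
\end{proof}

We can now prove Theorem~\ref{thm:curve}. Consider the arcs with parameters in $[0,2]$ in decreasing order. In the \emph{phase} of an arc, we go through the arcs of the same cell in increasing order, beginning with that arc itself and stopping before a full period is covered. For each we compute the table entries, and decide the validity of the pair, having these first and last arcs. Any relation $x\to y$ that we need concerns a pair that starts later than the arc of the current phase, and so has already been decided in a neighboring cell. Any table entry that we need belongs to an earlier phase or to an earlier step of this one. At the end, Lemma~\ref{lem:frames} gives the answer. By Lemma~\ref{lem:cells}, it suffices to show that a cell of size $b$ takes $O(b^3)$ time over all its phases.

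A crossing cell takes constant time. In an annulus we tabulate the least weight of a chain between each two arcs, in $O(b)$ time per entry by trying each possible last step, and apply Lemma~\ref{lem:annulus}. In a junction, the entries for arcs of opposite kinds take $O(b)$ time each. Recurrences (a) and (b) involve four arcs, but sorting eliminates one of them, as follows.

In (a), for fixed $p$ and $y$ and with $z=F(y,p')$, the best value of $k$ is
\[
\max\Bigl(z-1,\ \min\bigl\{F(p,x): F(p,x)<G(x,y),\ z\le G(x,y)\bigr\}\Bigr).
\]
For each $y$ we keep the known values $G(x,y)$ and the known values $F(y,p')$ in two sorted lists, at a cost of $O(b)$ per insertion. All the values needed for these lists precede the phase of $p$. When that phase reaches $y$, one scan through the two lists in decreasing order, keeping a running minimum, evaluates the expression for every $p'$. This takes $O(b)$ time for each choice of $p$ and $y$.

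In (b), for fixed $x$ and $q'$ and with $z=G(q,x)$, the best value of $k$ is
\[
\min\Bigl(z+1,\ \max\bigl\{G(y,q'): F(x,y)<G(y,q'),\ F(x,y)\le z\bigr\}\Bigr).
\]
At the end of the phase of $x$, we sort the values $F(x,y)$. For every $q'$ we tabulate the inner maximum over each prefix of this list, ignoring arcs $y>q'$. This takes $O(b^2)$ time for each $x$. When a value $G(q,x)$ is computed later, we locate it in the list once. The expression then takes constant time for each $q'$.

Both recurrences therefore take $O(b^3)$ time in total, and Theorem~\ref{thm:curve} is proved. The crossings of a polygon, and the plane graph that they define, can be found in $O(N\log N+n)$ time~\cite{CE}. Hence:

\begin{corollary}
Given a polygon with $N$ vertices and $n$ crossings, we can determine whether it is self-overlapping in $O(N\log N+n^{3/2})$ time.
\end{corollary}

\section{Filling a polygon with many crossings}

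Shor and Van Wyk search for a triangulation of the polygon by counterclockwise triangles. Orientation is a condition on three vertices at once, which prevents a direct use of matrix multiplication. We use instead the decomposition into monotone mountains familiar from the triangulation of simple polygons~\cite{FM}. It can be described by conditions on pairs.

\begin{theorem}
\label{thm:polygon}
Given a polygon with $N$ vertices, we can determine whether it is self-overlapping in $N^{\omega+o(1)}$ time.
\end{theorem}

\begin{proof}
We may assume that the rotation number is one and, by a symbolic shear, that the vertices have distinct $x$-coordinates. Let $Q$ be a convex $2N$-gon whose corners are labeled, in order, by the vertices and edges of the input. A triangle of corners is \emph{good} if its labels, in cyclic order, are an edge $e$ and two vertices $u,v$ such that
\begin{enumerate}
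\item each of $u$ and $v$ is an endpoint of $e$ or lies strictly to the left of the directed line through $e$, and
\item the horizontal direction from $u$ to $v$ is opposite to that of $e$.
\end{enumerate}
We claim that the input is self-overlapping if and only if $Q$ has a triangulation by good triangles.

Given an immersed disk, extend vertical segments from each vertex into the disk until they reach its boundary. They cut it into trapezoids, some of them triangular, each with exactly one vertex on its left side and one on its right. Join these two vertices in each trapezoid, and erase the vertical segments. The joining segments of the trapezoids along an edge $e$ form an $x$-monotone path between the endpoints of $e$. This path either is $e$ itself or bounds, together with $e$, a simple polygon on the left of $e$, called a \emph{mountain}. The mountains tile the disk. Joining each corner $e$ of $Q$ to the vertices of its path gives a triangulation by good triangles.

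Conversely, in a triangulation by good triangles, the neighbors of a corner $e$ form an $x$-monotone path from the head of $e$ to its tail, with all intermediate vertices on the left of $e$. If there are any intermediate vertices, this defines a counterclockwise mountain. The mountains fit together as a dissection of an $N$-gon by diagonals. Gluing them gives a map from a disk to the plane that is an immersion except possibly at the vertices. Let $\phi_v\in(0,2\pi)$ be the angle on the left of the input polygon at $v$. The total angle of the mountains at $v$ is positive and congruent to $\phi_v$ modulo $2\pi$, so it is at least $\phi_v$. These total angles sum to $(N-2)\pi$. So do the angles $\phi_v$, because the rotation number is one. Equality therefore holds at every vertex, and the map is an immersion.

Number the corners of $Q$, and let $T(i,j)$ be true when the polygon on corners $i,\dots,j$ has a triangulation by good triangles, with $T(i,i+1)$ true. There are six ways to choose which corner of a triangle is the edge, and the horizontal direction of that edge. For each choice $c$, goodness is a conjunction of conditions on pairs of corners. Thus there are Boolean matrices $A_c,B_c,C_c$, computable in $O(N^2)$ time, such that for $j>i+1$
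\[
T(i,j)=\bigvee_{c=1}^{6}\Bigl(C_c(i,j)\wedge\bigvee_{i<k<j}(T\wedge A_c)(i,k)\wedge(T\wedge B_c)(k,j)\Bigr).
\]

Valiant's method~\cite{Valiant}, in the form given by Okhotin~\cite{Okhotin}, evaluates such a recurrence. Pad the number of indices to a power of two. Let $I$ and $J$ be intervals of $s$ indices with $I$ before $J$. Suppose that $T$ is known within each of them, and that the six inner disjunctions on $I\times J$ have been accumulated over all $k$ between them. If $s=1$, apply the matrices $C_c$. Otherwise halve the intervals into $I_1,I_2$ and $J_1,J_2$, and recursively complete the blocks $I_2\times J_1$, $I_1\times J_1$, $I_2\times J_2$ and $I_1\times J_2$ in this order. Before each call, add the missing contributions from $k\in I_2$ or $k\in J_1$ by $O(1)$ products of blocks that are already known. The time satisfies $t(s)=4t(s/2)+s^{\omega+o(1)}$, so $t(s)=s^{\omega+o(1)}$. To fill the whole table, we handle the two halves of the index set recursively and then complete the block between them.
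\end{proof}

\section{Hardness of recognition}
\label{sec:hard}

For fixed $k$, a clique of size $3k$ in a graph with $\nu$ vertices can be detected in time $\nu^{\omega k+o(1)}$, or combinatorially in time $O(\nu^{3k})$. The \emph{$k$-clique hypothesis} asserts that there are no $k$ and $\varepsilon>0$ for which time $O(\nu^{(\omega-\varepsilon)k})$ is possible. The \emph{combinatorial $k$-clique hypothesis} asserts the same of time $O(\nu^{(3-\varepsilon)k})$ for combinatorial algorithms. Abboud, Backurs and Vassilevska Williams~\cite{ABV} used these hypotheses to prove lower bounds for context-free parsing and RNA folding. We follow their plan of listing the $k$-cliques three times and selecting one from each list. Our task is to make an immersed disk carry out the selection. We first turn a matching problem into a polygon, and then reduce clique detection to the matching problem.

\subsection{Zigzag polygons}

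A \emph{zigzag} is a sequence of \emph{strands} $1,\dots,M$, each with an integer \emph{level} $\mu(i)$ and a set $S_i\subseteq\{1,\dots,d\}$, where $d\ge1$. We require that consecutive levels differ by one and that $\mu(M)=\mu(1)+1$; in particular $M$ is even. A \emph{pairing} is a noncrossing perfect matching of the strands in which matched strands have disjoint sets. Matched strands automatically have levels of opposite parity. A pairing is \emph{graded} if $\mu(j)=\mu(i)+1$ for every matched pair $i<j$.

\begin{lemma}
\label{lem:zigzag}
Given a zigzag, we can construct in $O(Md)$ time a polygon with $O(Md)$ vertices, whose coordinates are integers of $O(\log(Md))$ bits, with the following properties. If the zigzag has a graded pairing, then the polygon is self-overlapping. If the polygon is self-overlapping, then the zigzag has a pairing.
\end{lemma}

\begin{proof}
Each strand becomes an $x$-monotone path across the slab $0\le x\le d+1$, with a vertex at each integer value of $x$. A strand of even level is a \emph{floor} and runs to the right; a strand of odd level is a \emph{ceiling} and runs to the left. At $x=c\in\{1,\dots,d\}$, a floor $i$ has height $1$ if $c\in S_i$ and $-2$ otherwise. A ceiling $i$ has height $-1$ if $c\in S_i$ and $2$ otherwise. Thus a floor is below a ceiling at all these positions exactly when their sets are disjoint.

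\emph{Turn} $i$ connects strand $i$ to strand $i+1$, with indices taken modulo $M$. It is \emph{convex} if $i=M$ or $\mu(i+1)=\mu(i)+1$, and \emph{reflex} otherwise. It is drawn outside the slab as three sides of an axis-parallel rectangle. On the left of the slab, a convex turn $i$ leaves at height $M+1+i$, extends to $x=-1-i$, and returns at height $-(M+1+i)$. Sort the reflex turns on the left by decreasing $\mu(i)$, breaking ties by increasing $i$. The $r$th of them leaves at height $2r$, extends to $x=-1$, and returns at height $2r+1$. The turns on the right follow the same rules, rotated by $180^\circ$. This also fixes the heights of the ends of the strands.

The turns are disjoint from one another. To obtain general position in the slab, raise the vertex of strand $i$ at $x=c$ by $\eta i$ for even $c$ and by $\eta i^2$ for odd $c$, moving the horizontal sides of the turns accordingly. Three segments between $x=c$ and $x=c+1$ can be concurrent only if their three pairs of endpoint heights are collinear. The determinant expressing this is a quadratic in $\eta$ with integer coefficients of size $O(M^3)$, and its leading coefficient is a nonzero Vandermonde determinant. It does not vanish at $\eta=1/(KM^3)$, for a large enough integer constant $K$. The displacements are then less than $1/2$, and they separate all vertices on each line $x=c$. Scaling by $1/\eta$ gives integer coordinates; we continue to use the unscaled ones.

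Suppose that the polygon bounds an immersed disk. The preimage of a vertical line in the slab consists of disjoint segments, each running up from a floor to a ceiling. These define a noncrossing perfect matching of the strands. The segments vary continuously with the line, so the matching is the same for all such lines. Each floor is thus below its partner throughout the slab, and the matching is a pairing.

Now suppose that we have a graded pairing. Draw it by noncrossing segments in a circle, on which the strands are points and the turns are the intervals between them. In a face of this drawing, turn $i$ is followed by turn $j$, where $j$ is the partner of strand $i+1$. All turns of a face lie on the same side of the slab. Because the pairing is graded, the difference $\mu(j)-\mu(i)$ is as follows, including in the case $i=M$:
\[
\begin{array}{l|cc}
 &\ j>i\ &\ j\le i\ \\ \hline
\text{turn $i$ convex}\ &2&0\\
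\text{turn $i$ reflex}&0&-2
\end{array}
\]
Around a face these differences sum to zero, and $j\le i$ occurs exactly once. It follows that each face has exactly one convex turn. The table also shows that, when one reflex turn follows another, it comes later in our sorted order.

Consider a face on the left, starting from its convex turn. Its strands meet the line $x=0$ at increasing heights, alternating between a floor and the ceiling matched to it. Take the rectangle of the convex turn, and remove the rectangles of the reflex turns of this face. What remains is a simple polygon that meets $x=0$ exactly in the segments between these matched strands. The same holds on the right. In particular, each floor is below its partner at both sides of the slab. As their sets are disjoint, it is below its partner everywhere, and the two bound a simple strip. Glue the strips to the polygons of the faces. The gluing follows a tree, and the result is an immersed disk with the required boundary.
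\end{proof}

\subsection{Reduction from clique detection}

Let $\Gamma$ be a graph with $\nu$ vertices, and let $K_1,\dots,K_m$ be its $k$-cliques. We may assume that $m\ge1$. We form a zigzag by concatenating three gadgets, each of the form
\[
\langle\quad L^{m-1}\quad p_1e_1f_1q_1\ uv\ p_2e_2f_2q_2\ uv\ \cdots\ uv\ p_me_mf_mq_m\quad R^{m-1}\quad\rangle .
\]
Here $L$ and $R$ are blocks of six strands, and every other symbol is one strand. The levels are given in Table~\ref{tab:levels}. Consecutive levels differ by one, the first level is $0$, and the last is $1$, as required.

\begin{table}[t]
\centering
\small
\renewcommand{\arraystretch}{1.2}
\setlength{\tabcolsep}{3pt}
\begin{tabular}{c|c|c|c|c|c}
Gadget & $\langle$ & $L$ & $p,e,f,q,u,v$ & $R$ & $\rangle$\\
\hline
1, 2 & $0$ & $-1,-2,-3,-2,-1,0$ & $1,0,-1,-2,-1,0$ & $-1,0,1,2,1,0$ & $-1$\\
3 & $0$ & $-1,0,-1,0,-1,0$ & $1,0,1,0,1,0$ & $1,2,1,2,1,2$ & $1$
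\end{tabular}
\medskip
\caption{Levels in the three gadgets.}
\label{tab:levels}
\end{table}

The \emph{kind} of a strand consists of its gadget and its symbol, ignoring subscripts; the strands in the blocks have symbols $L$ and $R$. We permit only the following matches between kinds.
\begin{itemize}
\item Within a gadget: $\langle$ with $p$; $q$ with $\rangle$; $L$ with $L$; $R$ with $R$; and $L$ or $R$ with any of $p,e,f,q,u,v$.
\item Between gadgets: $f$ with $e$ of the cyclically next gadget.
\end{itemize}
To enforce this, for each ordered pair of kinds that is not permitted, we put a new element in the sets of the floors of the first kind and of the ceilings of the second kind. In addition, we put the vertices of $K_j$ in the set of each $f_j$. In the set of each $e_j$ we put all vertices that are not adjacent to every vertex of $K_j$, which includes $K_j$ itself. Thus a permitted match between $f_i$ and $e_j$ has disjoint sets exactly when $K_i\cup K_j$ is a $2k$-clique, and all other permitted matches between a floor and a ceiling have disjoint sets. We have $M=O(\nu^k)$ and $d=\nu+O(1)$.

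\begin{lemma}
\label{lem:complete}
If $\Gamma$ has a $3k$-clique, then the zigzag has a graded pairing.
\end{lemma}

\begin{proof}
Divide the clique into three $k$-cliques, one for each gadget. In the gadget that receives $K_j$, match $\langle$ with $p_j$ and $q_j$ with $\rangle$. The levels of $L$ are those of $pefquv$, reversed and lowered by one. We can therefore match the last $j-1$ blocks $L$, in nested fashion, with the strands between them and $p_j$. The levels of $R$ are those of $uvpefq$, reversed and raised by one, so we can likewise match the first $m-j$ blocks $R$ with the strands between $q_j$ and them. Match each remaining block within itself, using three nested pairs in gadgets 1 and 2, and three consecutive pairs in gadget 3.

The six remaining strands are the selected $e$ and $f$ of each gadget, with levels $0,-1,0,-1,0,1$. Match the second with the third, the fourth with the fifth, and the first with the sixth. The whole matching is noncrossing and graded, all its matches are permitted, and the last three have disjoint sets by the choice of the cliques.
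\end{proof}

\begin{lemma}
\label{lem:sound}
If the zigzag has a pairing, then $\Gamma$ has a $3k$-clique.
\end{lemma}

\begin{proof}
In each gadget, $\langle$ is matched with some $p_i$, and $\rangle$ with some $q_j$. These matches do not cross, so $i\le j$. They enclose all the blocks $L$ and $R$ of the gadget. If $i<j$, then $q_i$ lies outside both and has no available partner. Hence $i=j$, and $e_i$ and $f_i$ are the only strands of the gadget outside these two matches. Say that the gadget selects $K_i$. The selected $f$ of each gadget must be matched with the selected $e$ of the next. So each two of the three selected cliques form a $2k$-clique, and their union is a $3k$-clique.
\end{proof}

Lemmas~\ref{lem:zigzag}, \ref{lem:complete} and~\ref{lem:sound} together prove the following.

\begin{theorem}
\label{thm:hard}
For each fixed $k$, given a graph with $\nu$ vertices, we can construct in $O(\nu^{k+1})$ time a polygon with $O(\nu^{k+1})$ vertices and $O(\log\nu)$-bit integer coordinates that is self-overlapping if and only if the graph has a $3k$-clique.
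\end{theorem}

\begin{corollary}
Let $\varepsilon>0$. Under the $k$-clique hypothesis, no algorithm recognizes self-overlapping polygons in $O(N^{\omega-\varepsilon})$ time, or self-overlapping generic curves in $O(n^{\omega/2-\varepsilon})$ time. Under the combinatorial $k$-clique hypothesis, no combinatorial algorithm does so in $O(N^{3-\varepsilon})$ or $O(n^{3/2-\varepsilon})$ time, respectively.
\end{corollary}

\begin{proof}
An $O(N^\beta)$-time algorithm with $\beta\ge1$ detects $3k$-cliques in $O(\nu^{\beta(k+1)})$ time. A polygon can be converted to a generic curve with $n\le N^2$ crossings in $O(N^2)$ time, so an $O(n^{\beta/2})$-time algorithm with $\beta\ge2$ gives the same bound. (Smaller exponents would not leave time to read the input.) Both reductions are combinatorial, and $\beta(k+1)/k$ tends to $\beta$ as $k$ grows.
\end{proof}

One gap remains in Table~\ref{tab:results}. For generic curves, when fast matrix multiplication is allowed, we have shown only that the exponent lies between $\omega/2$ and $3/2$. To combine our two algorithms, one would need to express the junction recurrences as matrix products, and to find an order of evaluation in which all the cells can group their work into large products. We leave open whether time $n^{\omega/2+o(1)}$ is possible.

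\begin{thebibliography}{99}

\bibitem{ABV}
A.~Abboud, A.~Backurs, and V.~Vassilevska Williams.
If the current clique algorithms are optimal, so is Valiant's parser.
\emph{SIAM J. Comput.}, 47(6):2527--2555, 2018.

\bibitem{Blank}
S.~J. Blank.
\emph{Extending Immersions and Regular Homotopies in Codimension 1}.
PhD thesis, Brandeis University, 1967.

\bibitem{CE}
B.~Chazelle and H.~Edelsbrunner.
An optimal algorithm for intersecting line segments in the plane.
\emph{J. ACM}, 39(1):1--54, 1992.

\bibitem{ChekanovPushkar}
Yu.~V. Chekanov and P.~E. Pushkar'.
Combinatorics of fronts of Legendrian links and the Arnol'd 4-conjectures.
\emph{Russian Math. Surveys}, 60(1):95--149, 2005.

\bibitem{DPBF}
F.~Dorn, E.~Penninkx, H.~L. Bodlaender, and F.~V. Fomin.
Efficient exact algorithms on planar graphs: exploiting sphere cut decompositions.
\emph{Algorithmica}, 58(3):790--810, 2010.

\bibitem{Eisner}
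J.~Eisner.
Three new probabilistic models for dependency parsing: an exploration.
In \emph{Proc. 16th Int. Conf. Computational Linguistics}, pages 340--345, 1996.

\bibitem{EM}
D.~Eppstein and E.~Mumford.
Self-overlapping curves revisited.
In \emph{Proc. 20th ACM-SIAM Symp. Discrete Algorithms}, pages 160--169, 2009. arXiv:0806.1724.

\bibitem{EvansWenk}
P.~Evans and C.~Wenk.
Combinatorial properties of self-overlapping curves and interior boundaries.
arXiv:2003.13595, 2020.

\bibitem{Ferrari}
F.~Ferrari.
Random disks of constant curvature: the lattice story.
arXiv:2406.06875, 2024.

\bibitem{FM}
A.~Fournier and D.~Y. Montuno.
Triangulating simple polygons and equivalent problems.
\emph{ACM Trans. Graph.}, 3(2):153--174, 1984.

\bibitem{GraverCargo}
J.~E. Graver and G.~T. Cargo.
When does a curve bound a distorted disk?
\emph{SIAM J. Discrete Math.}, 25(1):280--305, 2011.

\bibitem{KMS}
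P.~N. Klein, S.~Mozes, and C.~Sommer.
Structured recursive separator decompositions for planar graphs in linear time.
In \emph{Proc. 45th ACM Symp. Theory of Computing}, pages 505--514, 2013.

\bibitem{LiBarbic}
Y.~Li and J.~Barbi\v{c}.
Immersion of self-intersecting solids and surfaces.
\emph{ACM Trans. Graph.}, 37(4), 2018.

\bibitem{Miller}
G.~L. Miller.
Finding small simple cycle separators for 2-connected planar graphs.
\emph{J. Comput. Syst. Sci.}, 32(3):265--279, 1986.

\bibitem{Okhotin}
A.~Okhotin.
Parsing by matrix multiplication generalized to Boolean grammars.
\emph{Theoret. Comput. Sci.}, 516:101--120, 2014.

\bibitem{SVW}
P.~W. Shor and C.~J. Van Wyk.
Detecting and decomposing self-overlapping curves.
\emph{Comput. Geom.}, 2(1):31--50, 1992.

\bibitem{TT}
R.~Tamassia and I.~G. Tollis.
Planar grid embedding in linear time.
\emph{IEEE Trans. Circuits Syst.}, 36(9):1230--1234, 1989.

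\bibitem{Titus}
C.~J. Titus.
The combinatorial topology of analytic functions on the boundary of a disk.
\emph{Acta Math.}, 106:45--64, 1961.

\bibitem{Valiant}
L.~G. Valiant.
General context-free recognition in less than cubic time.
\emph{J. Comput. Syst. Sci.}, 10(2):308--315, 1975.

\bibitem{Whitney}
H.~Whitney.
On regular closed curves in the plane.
\emph{Compositio Math.}, 4:276--284, 1937.

\end{thebibliography}
\end{document}
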